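\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}
\title[Axial torsion and the decrease of the cosmological ``constant'']
{Axial torsion and a gauge-invariant decrease of the cosmological ``constant'' in the conformal theory of gravitation with Dirac's scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homogeneous isotropic solutions of the conformal theory of gravitation in Weyl--Cartan spacetime are studied with matter and with all curvature-squared terms retained. For an explicit family of couplings it is proved that axial torsion screens an arbitrarily large positive vacuum energy: almost every expanding flat or open universe tends to a de Sitter state whose conformally invariant Hubble rate does not depend on that energy. The transition from vacuum-driven inflation to this state is strictly monotonic, and a limiting case is solved in elementary functions. No other couplings give such a screened state with the correct signs of the homogeneous kinetic terms. An identity is derived which shows that stationary screening of the vacuum energy necessarily screens dust as well.
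\end{abstract}

\maketitle

\section{Introduction}

The gauge theory of the Poincar\'e--Weyl group \cite{BFZ} leads to a Weyl--Cartan spacetime and brings with it the scalar field $\beta$ of Dirac \cite{Dir}. Local scale invariance allows the vacuum energy to enter the Lagrangian only as $\Lambda\beta^4$. Babourova, Frolov and Kostkin \cite{BFK} proposed that the evolution of this term explains the gap of about 120 orders of magnitude between the early and the present cosmological constant \cite{Wein}. They wrote down the general quadratic Lagrangian, then omitted matter and the fifteen curvature-squared terms, and obtained exponential and power laws for the decrease of $\beta(t)$. In the later solutions \cite{BF11,BF15} the field can tend to a constant, and the final cosmological constant is then set by $\Lambda$ itself.

Two difficulties remain in this programme. First, a conformal transformation changes $\beta$ at will, so a law for $\beta$ alone has no invariant meaning. We shall see that without the curvature-squared terms the invariant Hubble rate of the flat vacuum solution does not change at all. Second, a final value set by $\Lambda$ is small only if $\Lambda$ is small, whereas $\Lambda$ includes the vacuum energy of all matter fields.

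The idea that an instability of de Sitter space can compensate the vacuum energy is due to Dolgov \cite{Dol83,Dol97}; see also \cite{Ford,EK}. In these models the compensating field grows without bound. Final states with a finite field are known in scalar and vector theories \cite{EN,Tas}, and self-tuning de Sitter states are known in Horndeski theory \cite{MNL} and in a generalized Weyl geometry \cite{BHK}. An exit from inflation driven by a bare cosmological constant was recently obtained in Fab-Four gravity \cite{Mu}.

In gauge theories with torsion, the axial part of the torsion can produce a cosmological constant of its own \cite{LC}. The result closest to ours is that of Barker, Lasenby, Hobson and Handley \cite{Bar2}. In one class of Poincar\'e gauge theories they found a stable de Sitter solution whose Hubble rate is independent of the bare cosmological constant, provided that constant is \emph{negative}.

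Here we screen a \emph{positive} vacuum energy of any size, within the Lagrangian of \cite{BFK}, and prove that the screening is global in the homogeneous phase space. The Weyl vector is essential for this. For suitable couplings it acts as a Lagrange multiplier that removes the trace of the torsion, a role given to additional fields in \cite{Bar3}. All our results concern homogeneous isotropic fields.

In the second part of the paper the theory is written in conformally invariant variables. In the third part its cosmological equations are derived. The fourth part contains the global theorem, the exact solution and the classification of the couplings that screen. In the fifth part an identity relating the responses to vacuum energy and to dust is proved.

\section{Conformal transformations and invariant variables}

We use the signature $(-+++)$; the opposite signature changes only the signs of some couplings. Let $\theta^a$ be the coframe. A Weyl--Cartan connection has the form $\Gamma^a{}_b=\omega^a{}_b+\frac18\delta^a_bQ$, where $\omega^{ab}=-\omega^{ba}$ and $Q$ is the Weyl 1-form. The conformal transformations of \cite{BFK} are
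\[
\theta^a\to \rme^{-\varepsilon}\theta^a,\qquad \beta\to \rme^{\varepsilon}\beta,\qquad Q\to Q+8\,\rmd\varepsilon,\qquad \omega^{ab}\to\omega^{ab}.
\]
For $\beta>0$ a complete set of invariants is
\begin{equation}
\hat\theta^a=\beta\theta^a,\qquad \omega^{ab},\qquad W=\frac18Q-\rmd\ln\beta .
\end{equation}
Particle masses are proportional to $\beta$, so clocks measure the metric $\hat g=\beta^2g$. Put $\Theta^a=\rmd\hat\theta^a+\omega^a{}_b\wedge\hat\theta^b$ and $\Omega^a{}_b=\rmd\omega^a{}_b+\omega^a{}_c\wedge\omega^c{}_b$. The torsion and curvature of $\Gamma$ are then given by
\begin{equation}
\beta T^a=\Theta^a+W\wedge\hat\theta^a,\qquad R^a{}_b=\Omega^a{}_b+\delta^a_b\,\rmd W .
\label{TR}
\end{equation}

The Lagrangian density of \cite{BFK} is
\begin{equation}
{\cal L}_G=\sqrt{-g}\left(f_0\beta^2R+L_{R^2}+\beta^2(L_{T^2}+L_{Q^2}+L_{TQ})+L_\beta\right).
\label{LBFK}
\end{equation}
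Here $L_{R^2}$, $L_{T^2}$, $L_{Q^2}$ and $L_{TQ}$ are parity-even quadratic forms with arbitrary coefficients, and $L_\beta$ contains the terms with $\rmd\beta$ and the vacuum term. We impose conformal invariance exactly. It requires $Q$ to appear in the $\beta^2$ terms only through $W$. This determines the terms with $\rmd\beta$ and leaves the other coefficients free.

Substituting (\ref{TR}), and taking components in the frame $\hat\theta^a$, we obtain
\begin{equation}
\fl
{\cal L}_G=\sqrt{-\hat g}\left(\frac f6\,\Omega+L_{\Omega^2}+L_{\rmd W}+L_{\Theta^2}+\frac m3W^a\Theta_a-\ell\,W^aW_a-\Lambda\right).
\label{Linv}
\end{equation}
In this expression $\Omega$ is the scalar curvature of $\omega$, $\Theta_a=\Theta^b{}_{ab}$, and every term of $L_{\rmd W}$ contains a factor $\rmd W$. The constants $m$ and $\ell$ can be chosen independently of the other couplings through $L_{TQ}$ and $L_{Q^2}$. We assume $f>0$, and $\Lambda>0$ corresponds to positive vacuum energy. Matter is a spinless perfect fluid coupled to $\hat g$.

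The field $\beta$ has disappeared from (\ref{Linv}). Hence a solution in the invariant variables, together with \emph{any} positive function $\beta$, gives a solution of the original theory. Only statements about the invariants describe an evolution.

\section{Variational procedure in a homogeneous isotropic Weyl--Cartan spacetime}

Let $\sigma^i$ be an orthonormal coframe of a 3-space of constant curvature $k$, with Levi-Civita connection $\bar\omega^{ij}$. The general homogeneous isotropic fields are \cite{Tsam,GMH}
\begin{eqnarray}
\hat\theta^0=n\,\rmd t,\qquad \hat\theta^i=a\sigma^i,\qquad W=W_0\hat\theta^0,\nonumber\\
\omega^{0i}=h\,\hat\theta^i,\qquad \omega^{ij}=\bar\omega^{ij}+s\,\epsilon^{ijk}\hat\theta^k ,
\label{ansatz}
\end{eqnarray}
where $n,a,h,s,W_0$ depend on $t$. The invariant Hubble rate is $H=\dot a/(na)$. The trace of $\Theta^a$ is proportional to $u=h-H$, and its axial part is proportional to $s$.

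One may substitute (\ref{ansatz}) into the action before varying it \cite{Pal}. Indeed, the variational derivatives are themselves homogeneous isotropic tensors. Those with respect to $\hat\theta^a$, $\omega^{ab}$ and $W$ therefore have two, two and one independent components. These are exactly the components obtained by varying the five functions in (\ref{ansatz}).

With $x=ah$ and $y=as$, the curvature has four components,
\begin{equation}
A=\frac{\dot x}{na},\qquad B=\frac{k+x^2-y^2}{a^2},\qquad C=\frac{\dot y}{na},\qquad D=\frac{2xy}{a^2}.
\label{ABCD}
\end{equation}
As shown in the appendix, up to a total derivative the full Lagrangian reduces to
\begin{eqnarray}
L=na^3\Bigl[-fH^2+\mu_0u^2+muW_0+\ell W_0^2+\gamma s^2\nonumber\\
\qquad\qquad{}+p(A^2+B^2)+q(C^2+D^2)+2rCD-\Lambda-\rho(a)\Bigr].
\label{Lred}
\end{eqnarray}
The constants $\mu_0$, $\gamma$, $p$, $q$, $r$ are independent linear combinations of the original couplings. The corresponding reduction of the Poincar\'e gauge theory is known \cite{GMH,Bar1}. We include in $\rho$ the spatial curvature term, dust and radiation:
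\begin{equation}
\rho=\frac{\rho_2}{a^2}+\frac{\rho_3}{a^3}+\frac{\rho_4}{a^4},\qquad \rho_2=-fk,\qquad P=-\rho-\frac a3\frac{\rmd\rho}{\rmd a}.
\end{equation}

Consider first the approximation $p=q=r=0$ used in \cite{BFK}. The variables $u$, $W_0$, $s$ then enter only through a homogeneous quadratic form, which vanishes on their equations of motion. What remains is $fH^2=\Lambda+\rho$. For $\rho=0$ the invariant Hubble rate is constant, whatever function $\beta(t)$ is chosen. Equation (13) of \cite{BF11} expresses the same constancy. The curvature-squared terms are therefore indispensable.

There are two possibilities for the Weyl vector.
\begin{itemize}
\item In the \emph{ordinary case} either $\ell\ne0$ or $\ell=m=0$. Then $W_0$ can be eliminated or is absent, and a term $\mu u^2$ remains, with $\mu=\mu_0-m^2/(4\ell)$ or $\mu=\mu_0$ respectively.
\item In the \emph{multiplier case} $\ell=0$ and $m\neq0$. The $W_0$-equation gives $h=H$, and the $h$-equation only determines $W_0$.
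\end{itemize}

Our solutions belong to the multiplier case. Put $w=2(q-r)$ and impose
\begin{equation}
\ell=0,\quad m\ne0,\quad p=0,\quad w>9q\ge0,\quad \gamma=-wH_*^2<0 .
\label{family}
\end{equation}
The last relation defines $H_*>0$. \emph{None of these conditions involves $\Lambda$.} A Lagrangian of the form (\ref{Linv}) that satisfies them is
\begin{eqnarray}
\fl
\frac{{\cal L}_G}{\sqrt{-\hat g}}=\frac f6\Omega+\frac w{12}\Bigl(\Omega_{ab}\Omega^{ab}-\frac13\Omega^2\Bigr)-\frac q{12}\Bigl(\Omega_{abcd}\Omega^{abcd}-\frac13\Omega^2\Bigr)\nonumber\\
{}+\frac{f-wH_*^2}{24}\,\Theta_{[abc]}\Theta^{[abc]}+\frac m3W^a\Theta_a-\Lambda .
\end{eqnarray}

Introduce the positive constants
\[
c_1=w-3q,\qquad c_2=2w-9q,\qquad c_3=w-9q ,
\]
which obey $3c_1=c_2+w=c_3+2w$, and the functions
\begin{equation}
\fl
F=f+c_2s^2,\qquad V=\Lambda+wH_*^2s^2,\qquad Z=qF+c_1^2s^2=qf+w(w-4q)s^2 .
\end{equation}
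For $h=H$ we have $C=\dot s/n+Hs$ and $D=2Hs$, so (\ref{Lred}) becomes
\begin{equation}
L=\frac{a^3}{n}\left(-F\frac{\dot a^2}{a^2}-2c_1s\dot s\frac{\dot a}{a}+q\dot s^2\right)-na^3(V+\rho).
\label{L2}
\end{equation}
This has the form of a vector--tensor Lagrangian \cite{BM} with a mass term. The function $F$ plays the role of $3/(8\pi G)$. For $q>0$ the kinetic form has determinant $-Z<0$, and its negative direction is that of the scale factor, as in general relativity with an ordinary scalar field.

We vary $n$, $s$ and $a$, set $n=1$, and write $\Pi=FH+c_1s\dot s$. The resulting equations are
\begin{eqnarray}
FH^2+2c_1Hs\dot s-q\dot s^2=V+\rho,\label{E0}\\
q(\ddot s+3H\dot s)-c_1s\dot H=w(H^2-H_*^2)s,\label{E1}\\
\dot\Pi+3H\Pi=3V+\frac32(\rho-P),\label{E2}
\end{eqnarray}
where (\ref{E0}) has been used in (\ref{E2}). An equivalent form of (\ref{E2}) is
\begin{equation}
F\dot H+c_1s\ddot s=-c_3Hs\dot s-w\dot s^2-\frac32(\rho+P).
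\label{E3}
\end{equation}
By invariance under reparametrizations of time, the constraint (\ref{E0}) is preserved by the evolution. For the same reason (\ref{E2}) follows from (\ref{E0}) and (\ref{E1}) when $H\ne0$. The Weyl vector is recovered from $mW_0=-4s[(2q+r)Hs+r\dot s]$.

\section{The solutions with a decreasing effective cosmological constant}

We measure the effective cosmological constant by the invariant $3H^2$. A \emph{stationary state} is a solution with $k=\rho=0$ and constant $H>0$, $h$, $s$, $W_0$; its metric $\hat g$ is that of de Sitter space. By (\ref{E0}) and (\ref{E1}), the stationary states of the family (\ref{family}) are
\begin{eqnarray}
s=0,\qquad &H^2=H_0^2\equiv\Lambda/f,\label{old}\\
s=\pm s_*,\qquad &H=H_*,\qquad s_*^2\equiv\frac{\Lambda-fH_*^2}{c_3H_*^2}.\label{new}
\end{eqnarray}
The state (\ref{new}) exists when $H_0>H_*$. In it $\Lambda$ determines the torsion, but not the Hubble rate.

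\medskip
{\em Theorem 1.} Assume (\ref{family}) with $q>0$. Let $\Lambda>0$, $k\le0$ and $\rho_3,\rho_4\ge0$.

(i) Any initial values $a>0$, $s$, $\dot s$ determine a unique expanding solution for all future time. On it $H$, $s$, $\dot s$ are bounded, $a\to\infty$, and $(H,s)$ tends to (\ref{old}) or (\ref{new}).

(ii) If $H_0>H_*$, the limit is (\ref{new}) for all initial values outside a set of measure zero. Moreover, $H-H_*=O(\rme^{-\nu_*H_*t})$, where
\begin{equation}
\nu_*=\frac{3-\sqrt{9-4\lambda}}{2}\in(0,1),\qquad \lambda=\frac{2wc_3s_*^2}{Z(s_*)} .
\label{rate}
\end{equation}

(iii) If $H_0>H_*$ and $\rho=0$, there is a nonstationary solution that tends to (\ref{old}) as $t\to-\infty$. It is unique up to a shift of time, a rescaling of $a$ and the sign of $s$. On it $H$ decreases strictly from $H_0$ to $H_*$, and $|s|$ increases strictly from $0$ to $s_*$.

\medskip
{\em Proof.} (i) The two roots $H$ of (\ref{E0}) have opposite signs. The constraint can be written as
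\begin{equation}
\Pi^2=F(V+\rho)+Z\dot s^2 ,
\label{Pi}
\end{equation}
and the positive root is the one with $\Pi>0$. It is a smooth function of $(s,\dot s,z)$, where $z=1/a\geq0$. Equations (\ref{E1}) and (\ref{E3}) can be solved for $\ddot s$ and $\dot H$, because their determinant is $Z>0$. Together with $\dot z=-Hz$ they define a smooth autonomous system for $(s,\dot s,z)$.

Put $\alpha=w/c_2$. The condition $w>9q$ means that $\alpha<1$. Define
\begin{equation}
E=F^{-(1+\alpha)/2}\,\Pi>0 .
\end{equation}
Since $(1+\alpha)c_2=3c_1$, equations (\ref{E2}) and (\ref{Pi}) give
\begin{eqnarray}
\dot E&=F^{-(1+\alpha)/2}\left(\dot\Pi-\frac{3c_1s\dot s}{F}\Pi\right)\nonumber\\
&=F^{-(1+\alpha)/2}\left(3V+\frac32(\rho-P)-\frac{3\Pi^2}{F}\right)\nonumber\\
&=-3F^{-(1+\alpha)/2}\left(\frac{Z\dot s^2}{F}+\frac{\rho+P}{2}\right)\le0 .
\label{Edot}
\end{eqnarray}
Also, by (\ref{Pi}), $E^2\ge F^{-\alpha}(V+q\dot s^2)$. As $|s|\to\infty$, the function $VF^{-\alpha}$ grows like $|s|^{2(1-\alpha)}$. Hence $s$, and then $\dot s$, are bounded to the future, while $z$ decreases.

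The forward orbit thus lies in a compact set and is complete. On this set $H$ is bounded above and has a positive lower bound, so $z\to0$.

By the invariance principle of LaSalle \cite{Tes}, the limit set of the orbit is invariant and $\dot E=0$ on it. By (\ref{Edot}), $\dot s\equiv0$ there, so the limit set consists of stationary states. It is connected and there are at most three such states. Hence it is a single point.

(ii) The linearization at (\ref{old}) is
\[
q(\delta\ddot s+3H_0\delta\dot s)=w(H_0^2-H_*^2)\delta s,\qquad \dot z=-H_0z .
\]
It has one positive and two negative eigenvalues. By the stable manifold theorem \cite{Tes}, the data converging to this point lie on an immersed surface in the three-dimensional phase space. They therefore have measure zero.

At (\ref{new}), with $s=\pm s_*$ and $H=H_*$, equations (\ref{E0}) and (\ref{E1}) linearize to
\begin{eqnarray}
F\delta H+c_1s\,\delta\dot s+c_3Hs\,\delta s=\delta\rho/(2H),\nonumber\\
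q(\delta\ddot s+3H\delta\dot s)-c_1s\,\delta\dot H=2wHs\,\delta H .
\label{lin}
\end{eqnarray}
Here $\delta\rho=O(z^2)$ does not contribute. Eliminating $\delta H$ and using $c_3+2w=3c_1$, we find
\[
\delta\ddot s+3H_*\delta\dot s+\lambda H_*^2\delta s=0,\qquad 0<\lambda<\frac{2(w-9q)}{w-4q}<2 .
\]
The eigenvalues of the full system are $-\nu_*H_*$, $-(3-\nu_*)H_*$ and $-H_*$. The first is simple and is the closest to zero, which gives the stated rate.

(iii) Now the phase space is the plane $(s,\dot s)$, and (\ref{old}) is a saddle. The required solutions are the two branches of its unstable manifold. Take the branch with $s>0$ and put
\[
X=\dot s/s,\qquad \Psi=w(H^2-H_*^2)-qX(X+3H).
\]
Equations (\ref{E1}) and (\ref{E3}) become
\begin{eqnarray}
q\dot X=\Psi+c_1\dot H,\label{m1}\\
Z\dot H=-s^2\left[c_1\Psi+qX\bigl(c_3H+(w+c_1)X\bigr)\right].\label{m2}
\end{eqnarray}
Differentiating $\Psi$ and using (\ref{m1}), we obtain
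\begin{equation}
\frac{\rmd}{\rmd t}(a^3s^2\Psi)=-a^3s^2\dot H\left[c_3H+(3q+2c_1)X\right].
\label{m3}
\end{equation}

As $t\to-\infty$, the function $X$ tends to the positive eigenvalue of the saddle, and therefore $\Psi\to0$. By (\ref{m2}), the inequalities $X>0$ and $\dot H<0$ hold on some maximal interval $(-\infty,t_1)$.

Suppose that $t_1$ is finite. On this interval $a^3s^2\Psi$ increases from zero by (\ref{m3}), so $\Psi(t_1)>0$. Then (\ref{m2}) gives $\dot H(t_1)<0$, and hence $X(t_1)=0$. But at such a point (\ref{m1}) and (\ref{m2}) give $\dot X=F\Psi/Z>0$, which is incompatible with $X>0$ for $t<t_1$.

Thus $\dot s>0$ and $\dot H<0$ for all $t$. By (i), the limit is (\ref{new}). The theorem is proved.

\medskip
{\em Comments.} For almost all initial data the late Hubble rate is $\min(H_0,H_*)$. A phase transition that shifts $\Lambda$ does not change it as long as $\Lambda>fH_*^2$. On the solution (iii) the effective cosmological constant falls by the factor $H_0^2/H_*^2$, which may be $10^{120}$ or any other number greater than one.

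The Lyapunov function comes from a standard device of scalar--tensor cosmology. A rescaling of $a$ and $n$ by powers of $F$ turns (\ref{L2}) into Einstein gravity with a scalar field of potential $VF^{-\alpha}$, and $E$ is the Hubble rate in that frame.

The theorem also gives a definite meaning to the picture proposed in \cite{BFK}. Fix the conformal gauge so that the gravitational coupling $F\beta^2$ is constant. Then on the solution (iii) the Dirac field $\beta=\beta_0\sqrt{f/F}$ decreases strictly, and so does $\Lambda\beta^4$.

In the boundary case $q=0$ the equations can be integrated completely.

\medskip
{\em Theorem 2.} Assume (\ref{family}) with $q=0$, and let $k$, $\rho_3$, $\rho_4$ be arbitrary. On any interval where $s\ne0$ and $H>H_*$, the general solution is
\begin{eqnarray}
\fl a=a_0\sinh\tau,\qquad H=H_*\coth\tau,\qquad \tau=H_*(t-t_1),\label{ex1}\\
\fl wH_*^2s^2\sinh^2\tau=(\Lambda-fH_*^2)\cosh^2\tau+C_1\cosh\tau+\Lambda-\bar\rho_2+\bar\rho_3\sinh\tau\nonumber\\
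{}+\bar\rho_4\left(1+\cosh\tau\,\ln\tanh\frac\tau2\right),\label{ex2}
\end{eqnarray}
where $\bar\rho_i=\rho_i/a_0^i$, and $a_0$, $t_1$, $C_1$ are constants of integration. In particular, for $\rho=0$ and $H_0>H_*$ there is the solution
\begin{equation}
\fl
3H^2=3H_*^2+\frac{3H_*^2}{\sinh^2\tau},\qquad s=s_*\,\frac{\cosh\tau-\cosh\tau_0}{\sinh\tau},\qquad \coth\tau_0=\frac{H_0}{H_*}.
\label{ex3}
\end{equation}
It has $s=0$ and $H=H_0$ at $\tau=\tau_0$, and it tends to (\ref{new}).

\medskip
{\em Proof.} Here $c_1=c_3=w$ and $c_2=2w$. For $s\neq0$, equation (\ref{E1}) reads $\dot H+H^2=H_*^2$, which gives (\ref{ex1}). With its help the constraint (\ref{E0}) takes the form
\[
\frac{\rmd}{\rmd t}\left(\frac{was^2}{H}\right)=a\left(\frac{\Lambda+\rho}{H^2}-f\right).
\]
The functions $\sinh^j\tau/\cosh^2\tau$ with $j=3,1,0,-1$ have the respective primitives
\[
\cosh\tau+\frac1{\cosh\tau},\qquad -\frac1{\cosh\tau},\qquad \tanh\tau,\qquad \frac1{\cosh\tau}+\ln\tanh\frac\tau2 .
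\]
This gives (\ref{ex2}). Equation (\ref{E2}) follows because $H\ne0$.

Finally, $\Lambda=(\Lambda-fH_*^2)\cosh^2\tau_0$. The choice $C_1=-2(\Lambda-fH_*^2)\cosh\tau_0$ therefore makes the right-hand side of (\ref{ex2}) a perfect square when $\rho=0$, and we obtain (\ref{ex3}). The theorem is proved.

\medskip
{\em Comments.} If $\Lambda>fH_*^2$, the right-hand side of (\ref{ex2}) is positive for large $\tau$, and $s^2\to s_*^2$ for all values of the constants. The excess of the effective cosmological constant over its final value decays as $\rme^{-2H_*t}$. For $H_0/H_*=10^{60}$, the fall through 120 orders in (\ref{ex3}) takes a time of order $1/H_*$. In this limiting case the equation for $s$ fixes the metric, as in the degenerate models of \cite{MNL}.

We now show that the conditions (\ref{family}) are necessary. Say that the couplings \emph{screen at} $H_*>0$ if the set of $\Lambda$ admitting a stationary state with $H=H_*$ is unbounded above.

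In each screening case below, elimination of the auxiliary variables leaves a quadratic form in the velocities minus a potential. As in (\ref{L2}), we denote by $-FH^2$ the value of this form per unit volume when $h$ and $s$ are constant. A negative $F$ means that the gravitational kinetic term has the wrong sign.

\medskip
{\em Theorem 3.} The theory (\ref{Linv}) screens at $H_*$ if and only if one of the following holds:

(a) the multiplier case, with $p=0$, $\gamma=-wH_*^2$ and $w>9q$;

(b) the ordinary case, with $p=0\ne q$, $\mu(r+2q)=0$ and $\gamma=2\kappa H_*^2$, where $\kappa=(q^2-r^2)/q>0$;

(c) the ordinary case, with $q=0\neq p$, $p\mu=-r\gamma$ and $\mu+\gamma=2\kappa H_*^2$, where $\kappa=(p^2-r^2)/p>0$.

In cases (b) and (c), $F\to-\infty$ as $\Lambda\to+\infty$. Consequently (\ref{family}) is the only family that screens with $F>0$ and with a nonnegative kinetic coefficient $q$ of the axial torsion.

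\medskip
{\em Proof.} Consider the ordinary case in conformal time, $n=a$, and denote the time derivative by a prime. The Lagrangian is
\begin{eqnarray}
L=-fa'^2+\mu(ax-a')^2+\gamma a^2y^2+p\left[x'^2+(x^2-y^2)^2\right]\nonumber\\
\qquad{}+q(y'^2+4x^2y^2)+4rxyy'-\Lambda a^4 .
\label{Lconf}
\end{eqnarray}
For a stationary state $a'=Ha^2$, $x=ah$ and $y=as$. The $x$-, $y$- and $a$-equations give
\begin{eqnarray}
\mu(h-H)+2ph(h^2-s^2-H^2)+2(2qh+rH)s^2=0,\label{S1}\\
s\left[\gamma-2p(h^2-s^2)+2q(2h^2-H^2)-2rHh\right]=0,\label{S2}\\
2\Lambda=2fH^2+\mu(h-H)(h+2H)+\gamma s^2 .\label{S3}
\end{eqnarray}
The constraint then holds automatically, since the conserved energy of (\ref{Lconf}) is a constant multiple of $a^4$.

Fix $H=H_*$. If $s=0$, then either (\ref{S1}) has finitely many roots $h$, or $\mu=p=0$ and $\Lambda=fH^2$. Screening therefore requires infinitely many solutions with $s\ne0$.

Let $p\neq0$. Then (\ref{S2}) gives
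\[
ps^2=(p-2q)h^2+rHh+qH^2-\gamma/2 ,
\]
and (\ref{S1}) becomes a polynomial equation in $h$, which must hold identically. The coefficient of $h^3$ is $8q(p-q)/p$. If $q=p$, the points $(h,s)$ lie on a circle and $\Lambda$ is bounded. If $q=0$, equation (\ref{S1}) reduces to
\[
(\mu+\gamma-2\kappa H^2)h-H(\mu+r\gamma/p)=0 ,
\]
with $\kappa$ as in (c). When both coefficients vanish, every sufficiently large $|h|$ gives a real $s$, and (\ref{S3}) gives $\Lambda=\kappa H^2h^2+\mbox{const}$. This is unbounded above exactly when $\kappa>0$, which is case (c).

Let $p=0$. If $q=r=0$, then $\gamma=0$ and $\mu(h-H)=0$, so $\Lambda=fH^2$. Otherwise (\ref{S2}) has finitely many roots $h$, and one of them must satisfy (\ref{S1}) for infinitely many $s$. Thus $\mu(h-H)=0$ and $2qh+rH=0$, which forces $q\ne0$ and $\mu(r+2q)=0$. Now (\ref{S2}) gives $\gamma=2\kappa H^2$ with $\kappa$ as in (b), and (\ref{S3}) gives $\Lambda=(f+\kappa s^2)H^2$ with $s$ arbitrary. This is case (b).

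In the multiplier case $h=H$, and the remaining equations determine $W_0$ and $\Lambda$ from $H$ and $s$. Equation (\ref{S2}) is unchanged and reads $s[\gamma+2ps^2+(w-2p)H^2]=0$. It has infinitely many roots $s$ only if $p=0$ and $\gamma=-wH^2$. The derivation of (\ref{E0}) did not use the inequalities in (\ref{family}), so $\Lambda=fH^2+(w-9q)H^2s^2$. This is case (a).

It remains to find $F$. In case (b),
\[
L=-fa'^2+\kappa y'^2+\gamma a^2y^2-\Lambda a^4+\mu(ax-a')^2+q(2xy+ry'/q)^2 .
\]
When $s$ is constant, the last two terms vanish on the $x$-equation. Hence $F=f-\kappa s^2$.

In case (c) the variable $y^2-x^2$ is auxiliary after an integration by parts. Its elimination leaves
\[
L=(\mu-f)a'^2+\kappa x'^2+(\mu+\gamma)a^2x^2-\left(\Lambda+\frac{\gamma^2}{4p}\right)a^4 ,
\]
so that $F=f-\mu-\kappa h^2$.

In both cases $F=\mbox{const}-\Lambda/H_*^2$. Case (a) with $q\ge0$ is exactly (\ref{family}), where $F\ge f$. The theorem is proved.

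\medskip
{\em Comments.} The solution of \cite{Bar2} is the counterpart of case (b) with $\kappa<0$, which is why it needs a negative vacuum energy. The ordinary case contains the whole parity-even quadratic Poincar\'e gauge theory. Screening of an arbitrarily large positive $\Lambda$ with $F>0$ is therefore impossible in that theory, and becomes possible here because of the Weyl vector.

\section{The reciprocity identity}

The scale factor (\ref{ex1}) is insensitive not only to $\Lambda$ but also to matter. For dust, such insensitivity is not an accident of the family (\ref{family}).

Perturb a stationary state by a small density $\delta\rho\propto a^{-\nu}$. Write the part of the linearized solution that is proportional to $\delta\rho$ as $\delta(H^2)=\chi(\nu)\,\delta\rho$. In general relativity $\chi=8\pi G/3$ for all $\nu$. Call the state \emph{nondegenerate} if the linearized equations for $H$, $h$, $s$, $W_0$ without a source have no nonzero constant solution. The variable $W_0$ is omitted if it does not enter the Lagrangian.

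\medskip
{\em Theorem 4.} For arbitrary couplings in (\ref{Linv}) and any nondegenerate stationary state,
\begin{equation}
\chi(\nu)=\chi(3-\nu),\qquad\mbox{and in particular}\qquad \frac{\rmd H^2}{\rmd\Lambda}=\chi(3).
\label{recip}
\end{equation}

\medskip
{\em Proof.} Since $H>0$, we may take $N=\ln a$ as the time coordinate, so that $n=1/H$. The $a$-equation follows from the others by reparametrization invariance. With $Y=(n,h,s,W_0)$ and a prime now denoting $\rmd/\rmd N$, the Lagrangian (\ref{Lred}) has the form
\[
L=\rme^{3N}\left[K(Y,Y')-n(\Lambda+\delta\rho)\right].
\]
Let the subscripts $I$ and $I'$ denote derivatives with respect to $Y^I$ and $(Y^I)'$. The field equations are
\[
K_I-\rme^{-3N}\left(\rme^{3N}K_{I'}\right)'=\delta^n_I\,(\Lambda+\delta\rho).
\]
For $\delta Y\propto\rme^{-\nu N}$ they linearize to $M_{IJ}(\nu)\,\delta Y^J=\delta^n_I\,\delta\rho$, where
\[
M_{IJ}(\nu)=K_{IJ}-\nu K_{IJ'}-(3-\nu)K_{I'J}+\nu(3-\nu)K_{I'J'} .
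\]
The symmetry of second derivatives gives $M(\nu)^{\rm T}=M(3-\nu)$. Nondegeneracy means that $\det M(0)\ne0$, and hence also $\det M(3)\neq0$.

Since $\delta(H^2)=-2H^3\delta n$, we have $\chi(\nu)=-2H^3(M^{-1})^{nn}$. A diagonal element is unchanged by transposition, which proves the first identity. By the implicit function theorem the state depends smoothly on $\Lambda$, and $\rmd H^2/\rmd\Lambda=\chi(0)=\chi(3)$. The theorem is proved.

\medskip
{\em Comments.} The identity provides a check of the calculations of section 4. Solving (\ref{lin}) with $\delta\rho\propto a^{-\nu}$, we find
\[
\chi(\nu)=\frac{q\,\nu(3-\nu)}{Z(s_*)\,\nu(3-\nu)-2wc_3s_*^2}.
\]
This has the required symmetry and vanishes at $\nu=0$ and $\nu=3$.

The value $\nu=3$ corresponds to dust. Thus a nondegenerate stationary state with the usual dust term in its Friedmann equation is exactly as sensitive to $\Lambda$ as general relativity is. The screening of matter has been noticed in particular self-tuning models \cite{MNL,Mu}, and a general obstruction to self-tuning was derived in \cite{NP} from unitarity. The proof of (\ref{recip}) uses neither unitarity nor full de Sitter invariance of the background fields.

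\section{Conclusion}

The conformal theory of gravitation with Dirac's scalar field does describe an invariant decrease of the cosmological constant, once its curvature-squared terms are kept. For the couplings (\ref{family}) with $q>0$, inflation driven by any vacuum energy $\Lambda>fH_*^2$ is unstable. Axial torsion then carries almost every flat or open universe with dust and radiation to a de Sitter state with a Hubble rate independent of $\Lambda$. For $q=0$ the evolution is given in closed form. No other couplings of the theory give such a final state with the correct kinetic signs.

These results do not solve the cosmological constant problem. The conditions $\ell=p=0$ and the smallness of $H_*$ are assumed. They do not involve $\Lambda$, but we have not shown that they survive quantum corrections. Inhomogeneous perturbations have not been analysed, and quadratic theories with torsion often have instabilities in that sector \cite{BMT}. The spin coupling of matter to torsion has been neglected.

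In addition, $F$ grows by a finite but large factor, about $(c_2/c_3)H_0^2/H_*^2$, so gravity is weakened as in \cite{Dol83,Ford}. By Theorem 4, no choice of couplings can combine screening with the standard dust term in a nondegenerate stationary state. A realistic model within this theory would have to rely on degenerate or nonstationary configurations.

\appendix
\section{The reduced Lagrangian}

For the fields (\ref{ansatz}) we have $\rmd W=0$. Using $\rmd\sigma^i+\bar\omega^{ij}\wedge\sigma^j=0$, we find
\begin{eqnarray*}
\Theta^0=0,\qquad \Theta^i=-u\,\hat\theta^0\wedge\hat\theta^i-s\,\epsilon^{ijk}\hat\theta^j\wedge\hat\theta^k,\\
\Omega^{0i}=A\,\hat\theta^0\wedge\hat\theta^i-\frac12D\,\epsilon^{ijk}\hat\theta^j\wedge\hat\theta^k,\\
\Omega^{ij}=B\,\hat\theta^i\wedge\hat\theta^j+C\,\epsilon^{ijk}\hat\theta^0\wedge\hat\theta^k .
\end{eqnarray*}
It follows that
\[
\Theta_a\Theta^a=-9u^2,\qquad \Theta_{[abc]}\Theta^{[abc]}=24s^2,\qquad W^a\Theta_a=3uW_0 .
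\]
The third irreducible part of the torsion vanishes, so $L_{\Theta^2}$ is an arbitrary combination of $u^2$ and $s^2$.

The scalar curvature is $\Omega=6(A+B)$. Up to a total derivative,
\[
na^3(A+B)\simeq na^3\left(-H^2+u^2-s^2+k/a^2\right).
\]

On these fields the curvature is antisymmetric in its first pair of indices and the Ricci tensor is symmetric. Each of the fifteen terms of $L_{R^2}$ therefore vanishes or equals, up to sign, one of the following:
\begin{eqnarray*}
I_1=\Omega_{abcd}\Omega^{abcd}=12(A^2+B^2-C^2-D^2),\\
I_2=\Omega_{abcd}\Omega^{acbd}=6(A^2+B^2)+6(C+D)^2,\\
I_3=\Omega_{abcd}\Omega^{cdab}=12(A^2+B^2)-24CD,\\
I_4=\Omega_{ab}\Omega^{ab}=12(A^2+AB+B^2),\\
I_5=\Omega^2=36(A+B)^2 .
\end{eqnarray*}
The Gauss--Bonnet identity takes the form
\[
na^3(AB-CD)=\frac{\rmd}{\rmd t}\left(kx+\frac{x^3}{3}-xy^2\right),
\]
so $AB$ may be replaced by $CD$. The combination $\sum_jb_jI_j$ then gives the curvature-squared terms of (\ref{Lred}), with
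\begin{eqnarray*}
p=12b_1+6b_2+12b_3+12b_4+36b_5,\\
q=-12b_1+6b_2,\\
r=6b_2-12b_3+6b_4+36b_5 .
\end{eqnarray*}
These three linear forms are independent.

\end{document}
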